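# Mixed correlators of the Jacobi β-ensemble and two-sided monotone Hurwitz numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gisonni, Grava and Ruzza expressed the correlators of the Jacobi unitary ensemble through monotone Hurwitz numbers when all powers of the matrix have the same sign. Ruzza extended this to all β under the same restriction. We remove the restriction. For every β > 0, every joint cumulant of the statistics $\operatorname{tr}X^k(1-X)^l$, $k,l\in\mathbb Z$, has a convergent genus expansion whose coefficients are signed counts of monotone walks on a symmetric group. The Laguerre version proves a conjecture of Gisonni, Grava and Ruzza. We also obtain a finite formula in terms of ordinary weighted double Hurwitz numbers. It covers all three poles $0,1,\infty$ when β = 2, and any two of them for every β.

## 1. Introduction

Fix $\beta>0$ and put $\theta=\beta/2$, $\alpha=2/\beta$, $b=\alpha-1$. The Jacobi β-ensemble is the probability measure on $(0,1)^N$ with density proportional to
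$$\prod_{a=1}^N x_a^{\theta s}(1-x_a)^{\theta t}\;|\Delta(x)|^\beta,\qquad s,t>-\alpha,$$
where $\Delta$ is the Vandermonde determinant. We write $\langle\cdot\rangle$ for expectation, $\operatorname{cum}$ for joint cumulants, and $\operatorname{tr}f=\operatorname{tr}f(X)=\sum_af(x_a)$.

### Known results

- For β = 2, Gisonni, Grava and Ruzza [GGR21, Theorem 1.3] expanded $\langle\prod_i\operatorname{tr}X^{k_i}\rangle$ in triple monotone Hurwitz numbers, provided the $k_i$ are all positive or all negative. The Laguerre analogue is in [CuDO].
- Ruzza [R] extended this to all β, using the $b$-Hurwitz numbers of Chapuy and Dołęga [CD]. He explicitly keeps the restriction on signs.
- Chidambaram, Dołęga and Osuga [ChDO] proved that refined topological recursion computes the Jacobi correlators.
- Sushkov [S] treated positive powers on an arbitrary interval, for β = 2.

In each of these Hurwitz interpretations, all the observables have their pole at the same point.

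Less is known about mixed correlators. For β = 2 they can be computed from orthogonal polynomials [GGR21, Remark 1.8]. In the Laguerre case, [GGR20, §1.1] proves that their expansions have integer coefficients and conjectures a sharper statement. Averages of certain Jack polynomials with poles at $0$ and $\infty$ have product formulas [Ka, AFLT], and general one-cut ensembles have asymptotic expansions [BG]. To my knowledge, no Hurwitz interpretation of mixed correlators has been given, even for β = 2.

### What is new

1. Theorem 1 gives a Hurwitz expansion for every β and for all observables in
$$\mathcal A=\mathbb Z[x,\;x^{-1},\;(1-x)^{-1}].$$
The three poles may occur together, even inside one trace. The correlators are rational in the parameters, and this fails as soon as any other pole is allowed (Proposition 6).
2. Theorem 3 is the Laguerre version. It proves the conjecture of [GGR20] and identifies the coefficients.
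3. Theorem 4 evaluates a three-pole Selberg integral for every β. From it we obtain a finite formula for mixed correlators in terms of weighted double Hurwitz numbers.

The counts in Theorem 1 are signed. The finite formula is proved with three poles for β = 2, and with two poles for general β.

Solving integration-by-parts relations as sums over monotone paths is an idea from Weingarten calculus [CM]; see also [BCD, CoD]. The weights $1,\alpha,b$ for cuts, joins and idle steps are those of Jack theory; compare [DH, FHKM]. The additional ingredients here are multiplication on both sides and cancelling steps.

## 2. Statement of results

### 2.1 Two-sided monotone walks

We attach a function and two parameters to each of three colours.

| $c$ | $y_c$ | $m_c$ | $d_c$ |
|---|---|---|---|
| 1 | $x$ | $N+b+s$ | $2(N+b)+s+t$ |
| 2 | $1/x$ | $N+b+s+t$ | $s$ |
| 3 | $1/(1-x)$ | $N+b+s+t$ | $t$ |

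Fix a weakly increasing colouring $c:\{1,\dots,n\}\to\{1,2,3\}$ of $n$ *sheets*, with $n_c$ sheets of colour $c$. Put $\epsilon_i=1$ if $c(i)=1$, and $\epsilon_i=-1$ otherwise. Permutations are composed from right to left, and $\ell(\sigma)$ is the number of cycles of $\sigma$.

Let $\sigma\in S_n$ have cycles $C_1,\dots,C_\ell$, and put $y_C=\prod_{i\in C}y_{c(i)}$. Define
$$M(\sigma)=\langle\operatorname{tr}y_{C_1}\cdots\operatorname{tr}y_{C_\ell}\rangle,\qquad K(\sigma)=\operatorname{cum}(\operatorname{tr}y_{C_1},\dots,\operatorname{tr}y_{C_\ell}).$$
By multilinearity, these give all correlators of elements of $\mathcal A$.

**Definition.** A *word* $W$ is a finite, possibly empty, sequence of transpositions
$$(i_1\,j_1),\dots,(i_r\,j_r),\qquad i_k<j_k,\qquad j_1\ge\dots\ge j_r,$$
called steps. Each step is labelled *weak*, *strict* or *cancelling*, subject to these rules:

- A weak step $(i\,j)$ has $c(i)=c(j)$.
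- After a strict step $(i\,j)$, the sheet $j$ does not occur again.
- A cancelling step $(i\,j)$ has $c(i)=1$ and $c(j)=2$. After it, neither $i$ nor $j$ occurs again.

A sheet is *free* if it is neither the upper entry of a strict step nor an entry of a cancelling step. The sign of a step $(i\,j)$ is $\epsilon_i$ if it is strict and $-\epsilon_i$ otherwise. Let $\operatorname{sgn}W$ be the product of these signs, and put
$$w(W)=\operatorname{sgn}W\prod_{j\text{ free}}\frac{m_{c(j)}}{d_{c(j)}}\;\prod_{k=1}^r\frac1{d_{c(j_k)}}.$$

A *walk from $\sigma$* is a word together with permutations $\sigma=\sigma_0,\sigma_1,\dots,\sigma_r=\pi$. If the $k$-th step is $(i\,j)$, then
$$\sigma_k=\begin{cases}\sigma_{k-1}\,(i\,j)&\text{if }c(i)=1,\\ (i\,j)\,\sigma_{k-1}&\text{if }c(i)\ne1,\end{cases}$$
with one further option. When $i,j$ lie in the same cycle of $\sigma_{k-1}$, the step may instead be *idle*, meaning $\sigma_k=\sigma_{k-1}$. When they lie in different cycles, the step is called a *join*. The weight of the walk is
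$$\operatorname{wt}=w(W)\;\alpha^{\#\text{joins}}\;b^{\#\text{idle}}\;N^{\ell(\pi)}.$$
For β = 2, walks with idle steps have weight zero.

A walk is *connected* if $\sigma$ and its non-idle transpositions generate a transitive group. These permutations, together with $\pi^{-1}$, are then the monodromy of a connected branched cover of the sphere. The *genus* of the walk is the genus of this cover.

The *two-sided monotone Hurwitz number* $H_{h,e}(\sigma;\mathbf k,\mathbf r)\in\mathbb Z$ is the sum of $\operatorname{sgn}W$ over connected walks from $\sigma$ that have

- genus $h$ and $e$ idle steps,
- $k_c$ free sheets of colour $c$, and
- $r_c$ steps whose upper entry has colour $c$.

It does not depend on $N,\beta,s,t$.

**Theorem 1.** Let $\beta>0$ and $N\ge1$. Suppose that $d_c>(1+|b|)(n_c-1)$ for every colour $c$ that occurs. Then $M(\sigma)$ is the sum of the weights of all walks from $\sigma$, and
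$$K(\sigma)=\sum_{h,e\ge0}\alpha^{\ell-1+h}\,b^e\,N^{2-\ell-2h-e}\sum_{\mathbf k,\mathbf r}H_{h,e}(\sigma;\mathbf k,\mathbf r)\prod_{c=1}^3\frac{(m_c/N)^{k_c}}{(d_c/N)^{k_c+r_c}}.\tag{1}$$
The inner sum is finite. Both series converge absolutely, and their sums are rational functions of $N,b,s,t$.

**Example.** Take $n=2$, colours $(1,2)$ and $\sigma=\mathrm{id}$. There are two connected walks: a single strict step and a single cancelling step. Hence
$$\operatorname{cov}(\operatorname{tr}X,\operatorname{tr}X^{-1})=\frac{\alpha N}{s}\Big(\frac{m_1}{d_1}-1\Big)=-\frac{\alpha N(N+b+t)}{s\,(2N+2b+s+t)}.$$

**The case of [GGR21].** Let β = 2 and let only one colour occur. Put $J_j=\sum_{i<j}(i\,j)$. The sum over walks is the linear form $\pi\mapsto N^{\ell(\pi)}$ applied to
$$\sigma\prod_j\frac{m_1+J_j}{d_1+J_j}\quad(\text{colour }1),\qquad\qquad\prod_j\frac{m_2-J_j}{d_2-J_j}\;\sigma\quad(\text{colour }2).$$
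Jucys' identity $\prod_j(z+J_j)=\sum_\rho z^{\ell(\rho)}\rho$ assembles the strict steps into one permutation $\rho$. The triple $(\sigma,\rho,\pi)$ and the weak steps then form the factorizations counted in [GGR21, Theorem 1.3].

**Corollary 2.** Let $f_1,\dots,f_\ell\in\mathcal A$, and let $s=\gamma_0N$, $t=\gamma_1N$ with $\gamma_0,\gamma_1>0$. For large $N$ there is a convergent expansion
$$\operatorname{cum}(\operatorname{tr}f_1,\dots,\operatorname{tr}f_\ell)=\sum_{h,e\ge0}\alpha^{\ell-1+h}\,b^e\,N^{2-\ell-2h-e}\,C_{h,e}.$$
The coefficients $C_{h,e}$ do not depend on β and lie in $\mathbb Z[\gamma_0^{\pm1},\gamma_1^{\pm1},(2+\gamma_0+\gamma_1)^{-1}]$.

### 2.2 The Laguerre ensemble

The Laguerre β-ensemble has density proportional to $\prod_ax_a^{\theta s}e^{-\theta x_a}|\Delta|^\beta$ on $(0,\infty)^N$. Only colours 1 and 2 are used. Call a walk a *Laguerre walk* if both entries of every strict step have colour 1 and both entries of every weak step have colour 2.

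**Theorem 3.** Suppose that $n_2=0$ or $s>(1+|b|)(n_2-1)$. In the Laguerre β-ensemble,
$$N^{\ell-2-n_1+n_2}K(\sigma)=\sum(-1)^{\#\text{cancelling}}\;\frac{\alpha^{\ell-1+h}\,b^e}{N^{2h+e}}\Big(\frac{N+b+s}N\Big)^{k_1}\Big(\frac Ns\Big)^{n_2+\#\text{weak}}.$$
The sum is over connected Laguerre walks from $\sigma$, and it converges absolutely.

In particular, for β = 2, $s=(\gamma-1)N$ with $\gamma>1$, and nonzero integers $q_1,\dots,q_\ell$ of arbitrary signs,
$$N^{\ell-2-\sum q_i}\operatorname{cum}(\operatorname{tr}X^{q_1},\dots,\operatorname{tr}X^{q_\ell})\in\mathbb Z[\gamma,(\gamma-1)^{-1}][[N^{-2}]].$$

The last statement is the conjecture in [GGR20, §1.1]. The power of $N$ is the one expected from [BG]. Theorem 3 also says what each coefficient counts.

### 2.3 A finite formula

Let $P_\lambda,Q_\lambda$ be the dual Jack bases with parameter $\alpha$ [M, VI.10]. Write $Q_\lambda(\mathbf u)$ for the result of replacing each power sum $p_k$ by $u_k$. Then
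$$\exp\Big(\theta\sum_k\frac{u_k\,p_k(x)}k\Big)=\sum_\lambda P_\lambda(x)Q_\lambda(\mathbf u).\tag{2}$$
The content of the box $(i,j)$ is $\operatorname{ct}=\alpha(j-1)-(i-1)$. For a function $G$, put $G[\lambda]=\prod_{\square\in\lambda}G(\operatorname{ct}\square)$, and define the operator
$$\widehat G^{\mathbf u}:Q_\lambda(\mathbf u)\mapsto G[\lambda]\,Q_\lambda(\mathbf u).$$
Up to normalization, its matrix entries in the basis of monomials in $\mathbf u$ are the generating series of $G$-weighted double $b$-Hurwitz numbers [CD]. For $b=0$ these are the usual weighted double Hurwitz numbers. We use
$$G_1(z)=\frac{m_1+z}{d_1+z},\qquad G_2(z)=\frac{m_2-z}{s-z},\qquad G_3(z)=\frac{N+z}{t-z}.$$

Write $\det x=x_1\cdots x_N$ and $\mathbf 1=(1,\dots,1)$. Extend Jack polynomials by $P_{\kappa+z}=(\det x)^zP_\kappa$, where the real number $z$ is added to all $N$ entries of $\kappa$. For partitions $\lambda,\mu$ with at most $N$ parts in total, put
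$$[\lambda,\mu]=(\lambda_1,\lambda_2,\dots,0,\dots,0,\dots,-\mu_2,-\mu_1)\in\mathbb Z^N.$$
The $P_{[\lambda,\mu]}$ form a basis of the symmetric Laurent polynomials. Moreover $P_{[\emptyset,\mu]}(x)=P_\mu(1/x)$; see [R, §2].

Finally, with $w_0=N$, define the formal series
$$Z=\Big\langle\exp\theta\sum_{k\ge1}\frac{u_k\operatorname{tr}X^k+v_k\operatorname{tr}X^{-k}+w_k\operatorname{tr}(1-X)^{-k}}k\Big\rangle,\qquad B=\sum_{k\ge1}\frac{u_kv_k}k,$$
$$E=\sum_{k\ge1,\;j\ge0}\Big[\binom kju_k+\binom{-k}jv_k\Big]\frac{w_j}k+m_3\sum_{j\ge1}\frac{(-1)^{j-1}w_j}j.$$
The coefficients of $Z$ are understood as the rational functions of Theorem 1.

**Theorem 4.**

(a) For every β, every partition $\nu$ with at most $N$ parts, and all sufficiently large $s,t$,
$$\Big\langle P_{[\lambda,\mu]}(x)\,P_\nu\Big(\frac1{1-x}\Big)\Big\rangle=G_1[\lambda]\,G_2[\mu]\,G_3[\nu]\cdot[Q_\nu(\zeta)]\,P_{[\lambda,\mu]+\theta m_3}(\mathbf 1+\zeta).$$
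Here $[Q_\nu(\zeta)]$ extracts a coefficient from the Taylor series in $\zeta_1,\dots,\zeta_N$.

(b) For β = 2,
$$Z=e^{B}\;\widehat G_1^{\mathbf u}\,\widehat G_2^{\mathbf v}\,\widehat G_3^{\mathbf w}\;e^{\theta E-B}.\tag{3}$$
For every β, (3) holds when $\mathbf v=0$ and when $\mathbf u=0$.

The Taylor coefficient in (a) is given by the binomial formula for Jack polynomials [OO]. The operators in (3) preserve degrees. So each mixed correlator is a finite sum of products of three double Hurwitz series, with explicit binomial coefficients.

For general β, the remaining pair of poles $\{0,\infty\}$ is obtained from the case $\mathbf v=0$ by the symmetry $x\mapsto1-x$, $s\leftrightarrow t$. The cases $\mathbf v=\mathbf w=0$ and $\mathbf u=\mathbf w=0$, with $w_0=N$ kept, are the two expansions of [R].

## 3. Proof of Theorem 1

### 3.1 The loop equation on the symmetric group

For functions $f_1,\dots,f_n$ of one variable, put
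$$p_\sigma=\prod_{C\text{ cycle of }\sigma}\operatorname{tr}\prod_{i\in C}f_i,$$
and extend this linearly to $\sigma\in\mathbb C[S_n]$. The notation $p_\sigma[i{:}\xi]$ means that $f_i$ is replaced by $\xi$.

For $i\neq j$, define a linear operator on $\mathbb C[S_n]$ by
$$R_{ij}\sigma=\begin{cases}\sigma(i\,j)+b\,\sigma&\text{if }i,j\text{ lie in one cycle of }\sigma,\\ \alpha\,\sigma(i\,j)&\text{otherwise.}\end{cases}$$
Define $L_{ij}$ in the same way, with $(i\,j)\sigma$ in place of $\sigma(i\,j)$. These two products are conjugate by $(i\,j)$. Also, exchanging two functions within one cycle does not change $p_\sigma$. Hence
$$p_{R_{ij}\sigma}[i{:}\xi,\,j{:}\eta]=p_{L_{ij}\sigma}[i{:}\eta,\,j{:}\xi].\tag{4}$$

Consider a density $\varrho\propto\prod_ae^{\theta V(x_a)}|\Delta|^\beta$. Put $Df(x,z)=(f(x)-f(z))/(x-z)$, with $Df(x,x)=f'(x)$. Integrating $\alpha\sum_a\partial_a\big(f(x_a)F\varrho\big)$ gives the usual loop equation
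$$\Big\langle\Big(\sum_{a,a'}Df(x_a,x_{a'})+b\operatorname{tr}f'+\operatorname{tr}(fV')\Big)F+\alpha\sum_af(x_a)\,\partial_aF\Big\rangle=0,\tag{5}$$
provided the terms are integrable and the boundary terms vanish. We check this proviso in each application.

**Lemma 5.** Suppose that $f_j=1$. Let $\phi,\psi$ be polynomials of degree at most one, and put
$$g=(N+b)(\phi\psi)'+\phi\psi V'.$$
For each $i\ne j$, suppose that $\phi(x)\psi(z)Df_i(x,z)$ is a finite sum of terms $\xi\otimes\eta:=\xi(x)\eta(z)$. Then, under the proviso above,
$$\big\langle p_\sigma[j{:}g]\big\rangle+\sum_{i\ne j}\;\sum_{\xi\otimes\eta}\big\langle p_{R_{ij}\sigma}[i{:}\xi,\,j{:}\eta]\big\rangle=0.$$

*Proof.* Let $(j,i_1,\dots,i_q)$ be the cycle of $\sigma$ containing $j$, and put $k=f_{i_1}\cdots f_{i_q}$. Apply (5) with $f=\phi\psi k$, and with $F$ the product of the traces of the other cycles. Since $\phi'$ and $\psi'$ are constants,
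$$Df(x,z)=\phi(x)\psi(z)\,Dk(x,z)+\psi'\,\phi(x)k(x)+\phi'\,\psi(z)k(z).$$
Summed over $a,a'$, the last two terms give $N\operatorname{tr}((\phi\psi)'k)$. Add $b\operatorname{tr}((\phi\psi)'k)$, which is part of $b\operatorname{tr}f'$, and add $\operatorname{tr}(fV')$. After multiplication by $F$, the total is $p_\sigma[j{:}g]$. Three contributions remain.

*Cuts.* We have
$$Dk(x,z)=\sum_{u=1}^q(f_{i_1}\cdots f_{i_{u-1}})(x)\;Df_{i_u}(x,z)\;(f_{i_{u+1}}\cdots f_{i_q})(z).$$
The permutation $\sigma(i_u\,j)$ has the cycles $(i_1,\dots,i_u)$ and $(j,i_{u+1},\dots,i_q)$. So the first term of $Df$ contributes $\sum_{\xi\otimes\eta}p_{\sigma(i\,j)}[i{:}\xi,j{:}\eta]$ for each $i\neq j$ in the cycle of $j$.

*Idle steps.* Setting $z=x$ gives $\phi\psi f_i'=\sum\xi\eta$. So $b\operatorname{tr}(\phi\psi k')F$ contributes $b\sum_{\xi\otimes\eta}p_\sigma[i{:}\xi,j{:}\eta]$ for the same $i$.

*Joins.* In the last term of (5), differentiating a factor $f_i$ of another cycle merges that cycle with the cycle of $j$. This contributes $\alpha\sum_{\xi\otimes\eta}p_{\sigma(i\,j)}[i{:}\xi,j{:}\eta]$. ∎

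### 3.2 A triangular recursion

For $A\subseteq\{1,\dots,n\}$, take $f_i=y_{c(i)}$ for $i\in A$ and $f_i=1$ otherwise. Put $M_A(\sigma)=\langle p_\sigma\rangle$. Thus $M_\emptyset(\sigma)=N^{\ell(\sigma)}$ and $M_{\{1,\dots,n\}}=M$.

For nonempty $A$, let $j=\max A$, $c=c(j)$ and $A'=A\setminus\{j\}$. Every sheet in $A'$ has colour at most $c$. Apply Lemma 5 to the functions attached to $A'$, with $V'=s/x-t/(1-x)$ and the following choices. The last three columns list $\phi(x)\psi(z)Dy_{c(i)}(x,z)$.

| $c$ | $\phi(x)\psi(z)$ | $c(i)=1$ | $c(i)=2$ | $c(i)=3$ |
|---|---|---|---|---|
| 1 | $x(1-z)$ | $y_1\otimes1-y_1\otimes y_1$ | | |
| 2 | $x-1$ | $y_1\otimes1-1\otimes1$ | $y_2\otimes y_2-1\otimes y_2$ | |
| 3 | $x$ | $y_1\otimes1$ | $-1\otimes y_2$ | $y_3\otimes y_3-1\otimes y_3$ |

These entries follow from $Dy_1=1$, $Dy_2=-y_2\otimes y_2$ and $Dy_3=y_3\otimes y_3$. In each row, direct substitution gives
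$$g=m_c-d_c\,y_c.$$

We check the proviso. The hypotheses give $\theta s>n_2-1$ and $\theta t>n_3-1$. At $x_a=0$, either $\phi\psi$ vanishes, or $c=2$ and one factor $y_2$ has been removed. So $f(x_a)F\varrho$ vanishes there to order at least $\theta s-n_2+1>0$. In the same way it vanishes at $x_a=1$ to order at least $\theta t-n_3+1>0$. In the other variables the endpoint exponents exceed $-1$. Since $|x_a-x_{a'}|^{\beta-1}$ is integrable in $x_a$, all terms are integrable.

Put $S_{ij}=R_{ij}$ if $c(i)=1$, and $S_{ij}=L_{ij}$ otherwise. Using (4) in the last two columns of the table, Lemma 5 becomes
$$\begin{aligned}d_c\,M_A(\sigma)={}&m_c\,M_{A'}(\sigma)+\sum_{i\in A'}\epsilon_i\,M_{A'}(S_{ij}\sigma)\\&-\sum_{i\in A',\ c(i)=c}\epsilon_i\,M_A(S_{ij}\sigma)\;-\;\delta_{c,2}\sum_{i\in A',\ c(i)=1}M_{A'\setminus\{i\}}(S_{ij}\sigma).\end{aligned}\tag{6}$$

Each $S_{ij}$ has norm at most $1+|b|$ on $\ell^1(S_n)$. By hypothesis, the operator
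$$d_c+\sum_{i\in A',\ c(i)=c}\epsilon_iS_{ij}$$
is therefore invertible. So (6) determines $M_A$ by induction on $|A|$. Cramer's rule shows that $M_A(\sigma)$ is rational in $N,b,s,t$.

### 3.3 Solution by walks

Let $\Sigma_A(\sigma)$ be the sum of the weights of the walks from $\sigma$ whose steps have entries in $A$, where only sheets of $A$ can count as free.

This sum converges absolutely. Indeed, the steps with a given upper entry $j$ form a run of weak steps followed by at most one other step. The total over such runs is dominated by a geometric series of ratio $(1+|b|)(n_{c(j)}-1)/d_{c(j)}<1$.

Let $j=\max A$. If $j$ does not occur in the word, it is free, and the word is a word on $A'$. Otherwise the first step is some $(i\,j)$, and the rest is an arbitrary word on

- $A'$, if that step is strict;
- $A$, if it is weak;
- $A'\setminus\{i\}$, if it is cancelling.

These four cases give the four terms of (6). So $\Sigma_A$ satisfies (6). Since $\Sigma_\emptyset=M_\emptyset$, we conclude that $\Sigma_A=M_A$.

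### 3.4 Cumulants and genus

Decompose a walk according to the orbits of the group generated by $\sigma$ and the non-idle steps. Each orbit is a union of cycles of $\sigma$. Each step, idle or not, lies within one orbit.

Conversely, connected walks on the blocks of a partition of the cycles can be interleaved in exactly one way, because the upper entries must decrease weakly. The weights multiply. This holds for the restriction of $\sigma$ to every union of its cycles. Hence the sums over connected walks satisfy the moment–cumulant relations, and they equal the cumulants.

For a connected walk with $r$ steps, $e$ of them idle, the Riemann–Hurwitz formula reads
$$2-2h=\ell+\ell(\pi)-(r-e).\tag{7}$$
Each join lowers the number of cycles by one, and each other non-idle step raises it by one. Therefore
$$\#\text{joins}=\tfrac12\big(r-e+\ell-\ell(\pi)\big)=\ell-1+h.$$
Express $w(W)$ through $m_c/N$ and $d_c/N$. The remaining power of $N$ is $N^{\ell(\pi)-r}=N^{2-\ell-2h-e}$, which gives (1). By (7), $r$ is bounded when $h$ and $e$ are fixed, so the inner sum is finite. ∎

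## 4. Consequences

**Proof of Corollary 2.** Since $1=y_1y_2$, every element of $\mathcal A$ is an integer combination of nonempty monomials in the $y_c$. So it suffices to treat $K(\sigma)$. We have
$$\frac{m_1}N=1+\gamma_0+\frac bN,\qquad\frac{m_2}N=\frac{m_3}N=1+\gamma_0+\gamma_1+\frac bN,$$
$$\frac{d_1}N=2+\gamma_0+\gamma_1+\frac{2b}N,\qquad\frac{d_2}N=\gamma_0,\qquad\frac{d_3}N=\gamma_1.$$
Expand (1) in powers of $b/N$. The coefficients lie in the stated ring. The rearrangement is justified for large $N$ by the bound of §3.3, with $d_1$ replaced by $(2+\gamma_0+\gamma_1)N-2|b|$. ∎

**Proof of Theorem 3.** Use Lemma 5 with $V'=s/x-1$.

For $c=1$, take $\phi=x$ and $\psi=1$. Then $g=m_1-y_1$, and a sheet of colour 1 contributes $y_1\otimes1$. Hence
$$M_A(\sigma)=m_1M_{A'}(\sigma)+\sum_{i\in A'}M_{A'}(R_{ij}\sigma).$$

For $c=2$, take $\phi=-1$ and $\psi=1$. Then $g=1-sy_2$, and the two colours contribute $-1\otimes1$ and $y_2\otimes y_2$. Hence
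$$sM_A(\sigma)=M_{A'}(\sigma)+\sum_{i\in A',\ c(i)=2}M_A(L_{ij}\sigma)-\sum_{i\in A',\ c(i)=1}M_{A'\setminus\{i\}}(R_{ij}\sigma).$$

The boundary terms vanish at $0$ as before, and at $\infty$ by exponential decay. The arguments of §§3.3–3.4 now apply to Laguerre walks, with
$$w(W)=(-1)^{\#\text{cancelling}}\,m_1^{k_1}\,s^{-n_2-\#\text{weak}}.$$
Since $k_1=n_1-\#\text{strict}-\#\text{cancelling}$, this weight is homogeneous of degree $n_1-n_2-r$ in $(m_1,s)$. Together with (7), this gives the formula.

For β = 2 only $e=0$ contributes. Each genus has finitely many walks, and each walk contributes $\pm N^{-2h}\gamma^{k_1}(\gamma-1)^{-n_2-\#\text{weak}}$. This proves the last statement. ∎

**Circular ensembles.** The circular Jacobi β-ensemble on the unit circle has density proportional to
$$\prod_a(1-x_a)^{\theta\bar\omega}(1-\bar x_a)^{\theta\omega}\,|\Delta|^\beta,\qquad 2\operatorname{Re}\omega>-\alpha.$$
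Write $\bar x_a=1/x_a$, and write arc length as $dx_a/(ix_a)$. The logarithmic derivative of the density is then that of the Jacobi density with
$$s=-(N+b+\omega),\qquad t=2\operatorname{Re}\omega.$$
The only boundary point is $x_a=1$, which was treated in §3.2. So Theorem 1 holds for this ensemble, with $|d_1|,|d_2|$ in place of $d_1,d_2$ in the hypothesis. For $\omega=0$, the example of §2.1 gives the known value $\langle|\operatorname{tr}X|^2\rangle=\alpha N/(N+b)$.

**Signs.** Mixed cumulants do change sign. Equation (5) with $f=x$ gives, for $k,l\ge1$,
$$\operatorname{cum}\big(\operatorname{tr}(1-X)^{-1},\operatorname{tr}X^k,\operatorname{tr}X^{-l}\big)=\frac{\alpha(k-l)}t\operatorname{cov}(\operatorname{tr}X^k,\operatorname{tr}X^{-l}).$$
For $N=1$ the covariance is negative, so the left side has the sign of $l-k$.

The next result shows that the set of poles in Theorem 1 cannot be enlarged without losing rationality.

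**Proposition 6.** Let $f$ be a rational function with no pole in $(0,1)$. Suppose that, for $N=1$ and some β, the mean $\langle f\rangle$ agrees with a rational function of $(s,t)$ for large $s,t$. Then $f\in\mathcal A\otimes\mathbb C$.

*Proof.* Fix $\theta t=q$, a large integer, and put $g=(1-x)^qf$. The normalizing integral is rational in $z=\theta s$. Hence so is $\int_0^1x^zg(x)\,dx$, which tends to $0$ as $z\to\infty$. By partial fractions and injectivity of the Mellin transform, $g$ is a finite combination of functions $x^\rho(\log x)^k$. These continue analytically along every path in $\mathbb C\setminus\{0\}$. So $f$ has no pole outside $\{0,1,\infty\}$. ∎

## 5. Proof of Theorem 4

### 5.1 Standard facts

Let $s_{aa'}$ exchange $x_a$ and $x_{a'}$. The Dunkl operators
$$T_a=\alpha\,\partial_a+\sum_{a'\ne a}\frac{1-s_{aa'}}{x_a-x_{a'}}$$
commute with each other and are formally skew-adjoint for $|\Delta|^\beta dx$ [DX]. They lower degrees by one, commute with translation by $\mathbf 1$, and change sign under $x\mapsto\mathbf 1-x$.

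Put
$$[z]_\lambda=\prod_{\square\in\lambda}(z+\operatorname{ct}\square),\qquad\Gamma_N(\kappa)=\prod_{a=1}^N\alpha^{\kappa_a}\,\Gamma\big(\kappa_a+1+\theta(N-a)\big).$$
A real number used in place of $\kappa$ denotes a constant sequence. The functional equation of $\Gamma$ gives
$$\frac{\Gamma_N([\lambda,\mu]+\theta z)}{\Gamma_N(\theta z)}=\frac{[N+b+z]_\lambda}{\prod_{\square\in\mu}(z-\operatorname{ct}\square)}.\tag{8}$$

We use four published results. In the first two, partitions have at most $N$ parts, and $j_\lambda$ is defined by $P_\lambda=j_\lambda Q_\lambda$.

**(F1)** [BF, OO] $(P_\lambda(T)Q_\mu)(0)=\delta_{\lambda\mu}[N]_\lambda$. Equivalently, $\sum_\lambda P_\lambda(x)Q_\lambda(y)/[N]_\lambda$ is the Bessel function of type A.

**(F2)** [M, VI.10] The $P_\lambda$ are orthogonal on the torus with weight $|\Delta|^\beta$. Up to a factor independent of $\lambda$, their squared norms $\|P_\lambda\|^2$ equal $j_\lambda[N]_\lambda/[N+b]_\lambda$.

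**(F3)** [Ka] Put $I(g)=\int_{(0,1)^N}g\,\det(\mathbf 1-x)^{\theta t}|\Delta|^\beta dx$ and $q=\theta(N+b+t)$. If $\kappa$ is a real shift of a partition and $\kappa_N>-1$, then
$$I(P_\kappa)=C\,P_\kappa(\mathbf 1)\,\frac{\Gamma_N(\kappa)}{\Gamma_N(\kappa+q)},$$
where $C$ does not depend on $\kappa$.

**(F4)** [Ko] For β = 2, if $\lambda$ and $\mu$ have at most $N$ parts in total, then
$$P_\lambda(x)P_\mu(1/x)=\sum_{\delta,\rho,\tau}c^\lambda_{\delta\rho}\,c^\mu_{\delta\tau}\,P_{[\rho,\tau]}(x),$$
where the $c$'s are Littlewood–Richardson coefficients.

The following consequence is a form of the Laplace transform identity for Jack polynomials. We include a proof.

**Lemma 7.** Let $f$ be a real symmetric polynomial. Let $\kappa$ be a real shift of a partition, with $\kappa_N\ge\deg f$. Write $f(1/x)P_\kappa=\sum_\eta C_{\kappa\eta}P_\eta$. Then
$$f(T)P_\kappa=\sum_\eta C_{\kappa\eta}\,\frac{\Gamma_N(\kappa)}{\Gamma_N(\eta)}\,P_\eta.$$

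*Proof.* First let $\kappa$ be a partition. Then every $\eta$ that occurs is a partition. Let $e_{\eta\kappa}$ be the coefficient of $P_\kappa$ in $fP_\eta$.

On the torus, multiplication by $f(1/x)$ is adjoint to multiplication by $f$. Hence
$$C_{\kappa\eta}=e_{\eta\kappa}\,\frac{\|P_\kappa\|^2}{\|P_\eta\|^2}.$$
Applying $P_\eta(T)$ to $f(T)P_\kappa$ and evaluating at $0$, (F1) shows that the coefficient of $P_\eta$ in $f(T)P_\kappa$ is
$$e_{\eta\kappa}\,\frac{j_\kappa[N]_\kappa}{j_\eta[N]_\eta}.$$
By (F2) this equals $C_{\kappa\eta}[N+b]_\kappa/[N+b]_\eta$. Now use (8) with $z=0$.

Next replace $\kappa$ by $\kappa+z$ with $z\ge0$. The coefficients $C_{\kappa\eta}$ are invariant under simultaneous shifts. After division by $(\det x)^z$, both sides are Laurent polynomials with coefficients rational in $z$. They agree for all integers $z\ge0$, hence for all real $z\ge0$. ∎

### 5.2 Proof of (a)

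Apply Lemma 7 with $f=P_\nu$ to the constant sequence $\theta t$. By (8),
$$P_\nu(T)(\det x)^{\theta t}=\prod_{\square\in\nu}(t-\operatorname{ct}\square)\;P_\nu(1/x)\,(\det x)^{\theta t}.$$
Substitute $x\mapsto\mathbf 1-x$. Multiply by $P_\kappa|\Delta|^\beta$, where $\kappa=[\lambda,\mu]+\theta s$, and integrate by parts. The cube is invariant under permutations, and there are no boundary terms when $s,t$ are large. The two signs $(-1)^{|\nu|}$ cancel, so
$$\prod_{\square\in\nu}(t-\operatorname{ct}\square)\;I\Big(P_\kappa\,P_\nu\big(\tfrac1{1-x}\big)\Big)=I\big(P_\nu(T)P_\kappa\big).$$

Now use Lemma 7, then (F3), then Lemma 7 for $\kappa+q$:
$$I\big(P_\nu(T)P_\kappa\big)=C\sum_\eta C_{\kappa\eta}\frac{\Gamma_N(\kappa)}{\Gamma_N(\eta+q)}P_\eta(\mathbf 1)=C\,\frac{\Gamma_N(\kappa)}{\Gamma_N(\kappa+q)}\,\big(P_\nu(T)P_{\kappa+q}\big)(\mathbf 1).$$

We have $\theta s+q=\theta m_3$, so the normalizing integral of the ensemble is $C\,\Gamma_N(\theta s)/\Gamma_N(\theta m_3)$. Divide by it and apply (8) with $z=s$ and $z=m_3$. Since $N+b+m_3=d_1$ and $m_3=m_2$, the Gamma factors give $G_1[\lambda]G_2[\mu]$.

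Finally, translation invariance and (F1) give
$$\big(P_\nu(T)P_{\kappa+q}\big)(\mathbf 1)=[N]_\nu\cdot[Q_\nu(\zeta)]\,P_{\kappa+q}(\mathbf 1+\zeta).$$
Since $[N]_\nu/\prod_{\square\in\nu}(t-\operatorname{ct}\square)=G_3[\nu]$, this proves (a). ∎

### 5.3 Proof of (b)

Define an operator $\mathcal G$ on symmetric Laurent polynomials by
$$\mathcal GP_{[\lambda,\mu]}=G_1[\lambda]\,G_2[\mu]\,P_{[\lambda,\mu]}.$$
Let $F$ be such a polynomial. Let $\Psi(\mathbf w)$ be any power series that specializes, under $w_j=p_j(\zeta_1,\dots,\zeta_N)$, to
$$\det(\mathbf 1+\zeta)^{\theta m_3}\,(\mathcal GF)(\mathbf 1+\zeta).$$
Then (a) and (2) give
$$\Big\langle F\,\exp\theta\sum_k\frac{w_k}k\operatorname{tr}(1-X)^{-k}\Big\rangle=\widehat G_3^{\mathbf w}\,\Psi.\tag{9}$$
The choice of $\Psi$ does not matter. The kernel of the specialization is spanned by the $Q_\nu$ with more than $N$ parts, and $G_3[\nu]=0$ for these because of the box $(N+1,1)$.

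We apply (9) coefficientwise to
$$\Phi(x)=\exp\theta\sum_k\frac{u_k\,p_k(x)+v_k\,p_k(1/x)}k.$$
The binomial and logarithmic series show that $e^{\theta E}$ specializes to $\det(\mathbf 1+\zeta)^{\theta m_3}\Phi(\mathbf 1+\zeta)$. So (3) follows from (9) whenever
$$\mathcal G\Phi=e^B\,\widehat G_1^{\mathbf u}\,\widehat G_2^{\mathbf v}\,e^{-B}\,\Phi.\tag{10}$$

If $\mathbf u=0$ or $\mathbf v=0$, then $B=0$, and (10) is immediate from (2) for every β.

For β = 2, we have $P_\lambda=Q_\lambda$ and $\sum_\delta Q_\delta(\mathbf u)Q_\delta(\mathbf v)=e^B$. Give $u_k$ and $v_k$ degree $k$. By (2) and (F4),
$$\Phi=e^B\sum_{\rho,\tau}Q_\rho(\mathbf u)\,Q_\tau(\mathbf v)\,P_{[\rho,\tau]}(x)$$
in all degrees at most $N$. This proves (10) in those degrees.

Thus each coefficient of (3) is correct for all large $N$, once $s$ and $t$ are large. Both sides are rational in $N,s,t$: the left side by Theorem 1, and the right side by inspection. They therefore agree identically. ∎

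## References

- [AFLT] V. Alba, V. Fateev, A. Litvinov, G. Tarnopolsky, *On combinatorial expansion of the conformal blocks arising from AGT conjecture*, Lett. Math. Phys. 98 (2011).
- [BCD] V. Bonzom, G. Chapuy, M. Dołęga, *b-monotone Hurwitz numbers: Virasoro constraints, BKP hierarchy, and O(N)-BGW integral*, Int. Math. Res. Not. (2023).
- [BF] T. Baker, P. Forrester, *Nonsymmetric Jack polynomials and integral kernels*, Duke Math. J. 95 (1998).
- [BG] G. Borot, A. Guionnet, *Asymptotic expansion of β matrix models in the one-cut regime*, Comm. Math. Phys. 317 (2013).
- [CD] G. Chapuy, M. Dołęga, *Non-orientable branched coverings, b-Hurwitz numbers, and positivity for multiparametric Jack expansions*, Adv. Math. 409 (2022).
- [ChDO] N. Chidambaram, M. Dołęga, K. Osuga, *b-Hurwitz numbers from refined topological recursion*, arXiv:2412.17502.
- [CM] B. Collins, S. Matsumoto, *Weingarten calculus via orthogonality relations: new applications*, ALEA 14 (2017).
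- [CoD] X. Coulter, N. Do, *From Weingarten calculus for real Grassmannians to deformations of monotone Hurwitz numbers and Jucys–Murphy elements*, arXiv:2506.04002.
- [CuDO] F. Cunden, A. Dahlqvist, N. O'Connell, *Integer moments of complex Wishart matrices and Hurwitz numbers*, arXiv:1809.10033.
- [DH] P. Diaconis, P. Hanlon, *Eigen-analysis for some examples of the Metropolis algorithm*, Contemp. Math. 138 (1992).
- [DX] C. Dunkl, Y. Xu, *Orthogonal Polynomials of Several Variables*, 2nd ed., Cambridge, 2014.
- [FHKM] R. Fesler, M. Hahn, M. Karev, H. Markwig, *A refined twist on Hurwitz numbers*, arXiv:2508.06188.
- [GGR20] M. Gisonni, T. Grava, G. Ruzza, *Laguerre ensemble: correlators, Hurwitz numbers and Hodge integrals*, Ann. Henri Poincaré 21 (2020), arXiv:1912.00525.
- [GGR21] M. Gisonni, T. Grava, G. Ruzza, *Jacobi ensemble, Hurwitz numbers and Wilson polynomials*, Lett. Math. Phys. 111 (2021), arXiv:2011.04082.
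- [Ka] K. Kadell, *The Selberg–Jack symmetric functions*, Adv. Math. 130 (1997).
- [Ko] K. Koike, *On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters*, Adv. Math. 74 (1989).
- [M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995.
- [OO] A. Okounkov, G. Olshanski, *Shifted Jack polynomials, binomial formula, and applications*, Math. Res. Lett. 4 (1997).
- [R] G. Ruzza, *Jacobi beta ensemble and b-Hurwitz numbers*, SIGMA 19 (2023), 100.
- [S] M. Sushkov, *Correlators of the Jacobi unitary ensemble on a general interval and Hurwitz numbers*, arXiv:2611.02795.
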